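# A short proof of the axiomatisation of homomorphism indistinguishability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Dobben de Bruyn, Marquès, Roberson, Seppelt, Spitzer and Zeman characterised the homomorphism indistinguishability relations over componental graph classes by five axioms, and by six for simple graphs. Their proof uses a Nullstellensatz in infinitely many variables and a new characterisation of homomorphism counts. We prove both theorems at once by multiplying out one product of graphs. The proof is self-contained and shows that three of the axioms suffice. The same product also gives characterisations for non-componental classes and for right profiles.

## 1. The theorem

Graphs are finite, undirected, without multiple edges, and taken up to isomorphism. The empty graph $0$ is allowed and is not connected. Loops count as edges. Throughout, $\mathcal G$ denotes **either** the class of all graphs with loops allowed **or** the class of all simple graphs.

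We write $G+H$ for the disjoint union, $nG$ for the disjoint union of $n$ copies of $G$, and $G\otimes H$ for the categorical product. For $\mathcal F\subseteq\mathcal G$, we write $G\equiv_{\mathcal F}H$ if $\hom(F,G)=\hom(F,H)$ for all $F\in\mathcal F$. The class $\mathcal F$ is *componental* if
$$F_1+F_2\in\mathcal F\iff F_1,F_2\in\mathcal F .$$
We write $G\simeq_\ell H$ if $\hom(F,G)=\hom(F,H)$ for all graphs $F$ on at most $\ell$ vertices. This is one of three equivalent descriptions of $\simeq_\ell$ given in [4]. We prove their equivalence in Section 3, so that no result of [4] is assumed.

Consider the following axioms for an equivalence relation $\approx$ on $\mathcal G$. All graphs in them range over $\mathcal G$.

- **(i)** If $G\approx H$, then $K\otimes G\approx K\otimes H$.
- **(ii)** If $G\approx H$, then $K+G\approx K+H$.
- **(iii)** If $K+G\approx K+H$, then $G\approx H$.
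- **(iv)** If $nG\approx nH$ for some $n\ge1$, then $G\approx H$.
- **(v)** If for every $\ell\ge1$ there are $k\ge1$ and graphs $G'\simeq_\ell H'$ with $kG+H'\approx kH+G'$, then $G\approx H$.
- **(vi)** If $G\otimes K_n\approx H\otimes K_n$ for all $n\ge1$, then $G\approx H$.

In [4], the relation $kG+H'\approx kH+G'$ is written $k(G-H)\approx G'-H'$.

**Theorem 1.** *For an equivalence relation $\approx$ on $\mathcal G$, the following are equivalent.*

- **(a)** *The relation $\approx$ equals $\equiv_{\mathcal F}$ for some componental class $\mathcal F\subseteq\mathcal G$.*
- **(b)** *It satisfies (i)–(v), and also (vi) if $\mathcal G$ is the class of simple graphs.*
- **(c)** *It satisfies (i), (ii) and (v).*

### Previous work

Lovász [5] proved that homomorphism indistinguishability over all graphs is isomorphism. Atserias, Kolaitis and Wu [1] asked which equivalence relations have the form $\equiv_{\mathcal F}$. Seppelt [6] related preservation properties of $\equiv_{\mathcal F}$, such as (ii), to closure properties of $\mathcal F$.

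The equivalence (a)⇔(b) is the main theorem of van Dobben de Bruyn, Marquès, Roberson, Seppelt, Spitzer and Zeman [4]. It is their Theorem 3.6 for graphs with loops and their Theorem 3.7 for simple graphs. The axioms are theirs. Their proof, the only one I know of, has four stages:

1. Congruences are translated into ideals over $\mathbb Z$, $\mathbb Q$ and $\mathbb C$.
2. A Nullstellensatz for semiring algebras is derived from Lang's Nullstellensatz in infinitely many variables.
3. Homomorphism counts are characterised among complex-valued semiring homomorphisms, using subgraph series and Lovász's linear independence theorem.
4. The case of simple graphs is reduced to the case with loops by a saturation construction, which uses (vi).

### What is new

The proof below needs none of these four stages. It writes down the witnesses $k,G',H'$ for axiom (v) explicitly, and it treats both classes of graphs together. It also gives the stronger implication (c)⇒(a), so the additional axiom (vi) for simple graphs is redundant.

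Sections 2 and 3 contain the whole proof. Section 4 is a supplement. It shows that the three remaining axioms are independent, and it treats the two settings left open in [4, Section 5].

The underlying device is classical. As in Lagrange interpolation and Dedekind's lemma on characters, one multiplies factors that each vanish at one unwanted point. Interpolation with categorical products is used in counting complexity [2, 3]. A product of two differences of graphs appears, for another purpose, in the proof of [4, Lemma 4.3].

## 2. Proof of Theorem 1

We use three identities, each immediate from the definitions. In the last one, $Z$ is connected.
$$\hom(F_1+F_2,G)=\hom(F_1,G)\hom(F_2,G),\tag{1}$$
$$\hom(F,G\otimes H)=\hom(F,G)\hom(F,H),\tag{2}$$
$$\hom(Z,G+H)=\hom(Z,G)+\hom(Z,H).\tag{3}$$

To allow subtraction, identify each graph with the sum of its components in the free abelian group $R$ on the connected graphs of $\mathcal G$. The product $\otimes$ makes $R$ a commutative ring, possibly without identity. By (2) and (3), for connected $Z$ the function $\hom(Z,\cdot)$ extends to an additive and multiplicative map $h_Z\colon R\to\mathbb Z$.

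By (1), a componental class defines the same relation as its connected members. Likewise, for $G,H\in\mathcal G$, we have $G\simeq_\ell H$ exactly when $h_Z(G-H)=0$ for all connected $Z\in\mathcal G$ on at most $\ell$ vertices. (A graph with a loop has no homomorphism to a simple graph.)

**(a)⇒(b).** It suffices to check each conclusion under $h_Z$, for each connected $Z\in\mathcal F$. Axioms (i)–(iv) follow at once from (2) and (3). For (v), take $\ell=|V(Z)|$. Then
$$k\,h_Z(G-H)=h_Z(G'-H')=0.$$
For (vi) in the simple case, take $n=|V(Z)|$, apply (2), and divide by $\hom(Z,K_n)>0$.

**(b)⇒(c)** is trivial.

**(c)⇒(a).** Let $\mathcal C$ be the set of connected graphs $Z\in\mathcal G$ such that $A\approx B$ always implies $h_Z(A)=h_Z(B)$. By definition, $G\approx H$ implies $G\equiv_{\mathcal C}H$. We prove the converse. Then (a) holds with $\mathcal F$ the class of graphs whose components all lie in $\mathcal C$.

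Suppose that $G\equiv_{\mathcal C}H$, and fix $\ell\ge1$. Let $Z_1,\dots,Z_m$ be the connected graphs in $\mathcal G\setminus\mathcal C$ on at most $\ell$ vertices, where $m\ge0$. For each $i$, since $Z_i\notin\mathcal C$ and $\approx$ is symmetric, there are graphs $A_i\approx B_i$ with
$$d_i:=h_{Z_i}(A_i)-h_{Z_i}(B_i)>0 .$$
Put $k=d_1\cdots d_m$, and multiply out
$$\boxed{\;(G-H)\prod_{i=1}^m\,(d_i-A_i+B_i)\;=\;G'-H'.\;}\tag{4}$$
Here $G'$ is the sum of the terms with a plus sign and $H'$ is the sum of those with a minus sign, with no cancellation performed. Every term contains $G$ or $H$ as a factor, so no identity element is needed. Thus $G'$ and $H'$ are graphs in $\mathcal G$, built from $G,H,A_i,B_i$ by $+$ and $\otimes$.

*First, $G'\simeq_\ell H'$.* For connected $Z\in\mathcal G$ on at most $\ell$ vertices, (4) gives
$$h_Z(G'-H')=h_Z(G-H)\prod_{i=1}^m\bigl(d_i-h_Z(A_i)+h_Z(B_i)\bigr).$$
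If $Z\in\mathcal C$, then $h_Z(G-H)=0$. Otherwise $Z=Z_i$ for some $i$, and the $i$-th factor of the product is zero.

*Second, $kG+H'\approx kH+G'$.* In the expressions for $G'$ and $H'$, replace every symbol $A_i$ by $B_i$. By (i) and (ii), this yields graphs $G''\approx G'$ and $H''\approx H'$. The replacement turns (4) into $k(G-H)=G''-H''$. Hence, by (ii),
$$kG+H'\;\approx\;kG+H''\;=\;kH+G''\;\approx\;kH+G'.$$

Since $\ell$ was arbitrary, (v) gives $G\approx H$. ∎

## 3. The three descriptions of $\simeq_\ell$

In [4], the relation $\simeq_\ell$ is introduced through an ideal. Their Lemma 3.5, proved with the Nullstellensatz, then identifies it with the relation used above. Here is a direct proof by triangularity, in the manner of Lovász [5].

In this section loops are allowed. For simple graphs, [4] uses the restriction of the same relation.

For $S\subseteq V(F)$ and $D\subseteq E(F)$, let $F[S,D]$ be the graph on $S$ whose edges are the members of $D$ with all ends in $S$. Following [4], put
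$$c_F=\sum_{S\subseteq V(F)}\ \sum_{D\subseteq E(F)}(-1)^{|V(F)\setminus S|+|E(F)\setminus D|}\,F[S,D].$$
Let $R_{\mathbb C}$ be $R$ with complex coefficients, and extend each $h_Z$ linearly. Let $\mathfrak c_\ell$ be the ideal of $R_{\mathbb C}$ generated by the $c_F$ with $|V(F)|>\ell$.

**Lemma 2.** *For graphs $G,H$ and $\ell\ge 1$, the following are equivalent.*

- **(α)** $G\simeq_\ell H$.
- **(β)** $G-H\in\mathfrak c_\ell$.
- **(γ)** *The graphs $G$ and $H$ have the same multiset of induced subgraphs on at most $\ell$ vertices.*

*Proof.* Let $Z$ be connected. A homomorphism $f\colon Z\to F$ is a homomorphism into $F[S,D]$ exactly when $S\supseteq f(V(Z))$ and $D\supseteq f(E(Z))$. The signs of these pairs $(S,D)$ sum to $1$ if $f$ is surjective on both vertices and edges, and to $0$ otherwise. Hence
$$h_Z(c_F)=\operatorname{surj}(Z,F),\tag{5}$$
the number of such surjective homomorphisms.

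**(β)⇒(α).** If $|V(Z)|\le\ell$, then by (5) the map $h_Z$ vanishes on the generators of $\mathfrak c_\ell$. It therefore vanishes on $G-H$.

**(α)⇒(β).** Call $|V(F)|+|E(F)|$ the *size* of $F$. The difference $c_F-F$ is a combination of proper subgraphs of $F$, hence of connected graphs of smaller size. By induction, the $c_F$ with $F$ connected span $R_{\mathbb C}$, as is also observed in [4]. So we can write
$$G-H=\sum_F\lambda_Fc_F ,$$
a finite sum over distinct connected graphs with all $\lambda_F\neq0$.

Suppose that some graph in this sum has at most $\ell$ vertices, and let $Z$ be such a graph of least size. If $F$ occurs in the sum and $\operatorname{surj}(Z,F)\ne0$, then $F$ has no more vertices and no more edges than $Z$. By minimality it has exactly as many of each, so the surjection is an isomorphism. Now (5) gives
$$h_Z(G-H)=\lambda_Z\operatorname{surj}(Z,Z)\neq0,$$
contrary to (α). So every graph in the sum has more than $\ell$ vertices, which proves (β).

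**(α)⇔(γ).** Let $F$ and $K$ range over graphs on at most $\ell$ vertices. Let $s(F,K)$ count the vertex-surjective homomorphisms $F\to K$, and let $\operatorname{ind}(K,G)$ count the induced subgraphs of $G$ isomorphic to $K$. Sorting homomorphisms by the vertex set of their image gives
$$\hom(F,G)=\sum_K s(F,K)\operatorname{ind}(K,G).\tag{6}$$
If $s(F,K)\ne0$ and $K\ne F$, then $K$ has fewer vertices than $F$, or equally many vertices and more edges. So the matrix $s$ is triangular in a suitable order. Its diagonal is positive, so it is invertible. ∎

This completes the proof of Theorems 3.6 and 3.7 of [4], whichever description of $\simeq_\ell$ is taken as the definition.

## 4. Supplements

### The three axioms are independent

*Axioms (ii) and (v) do not imply (i).* Let $G\approx H$ mean that $G$ and $H$ have the same size $|V|+|E|$. Size is additive, and it is preserved by $\simeq_2$ by Lemma 2(γ). So (ii) and (v) hold. However, $K_2\approx3K_1$, and multiplying by $K_1$ gives $2K_1\not\approx3K_1$.

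*Axioms (i) and (v) do not imply (ii).* Let $G\approx H$ mean that $G=H$ or that both graphs are edgeless. Axiom (i) holds. Axiom (ii) fails, since $0\approx K_1$ but $K_2\not\approx K_2+K_1$. To check (v), assume its premise. We may suppose that $G$ or $H$ has an edge. Then $kG+H'\approx kH+G'$ must be an equality, so $G\simeq_\ell H$ for every $\ell$. Lemma 2(γ) gives $G=H$.

*Axioms (i) and (ii) do not imply (v).* Let $G\approx H$ mean that $|V(G)|\equiv|V(H)|\pmod 2$. Then (i) and (ii) hold, but (v) fails for $G=K_1$, $H=G'=H'=0$ and $k=2$.

### Arbitrary classes and right profiles

The authors of [4] leave open the characterisation of $\equiv_{\mathcal F}$ for non-componental $\mathcal F$. They also leave open the case of right profiles, that is, relations defined by the counts $\hom(\cdot,F)$ for $F\in\mathcal F$. In both cases the additive identity (3) is missing. The product (4) still applies if we allow several related pairs in axiom (v).

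Fix one of the following two settings:

- *Left:* $\chi_F(G)=\hom(F,G)$ and $G*H=G\otimes H$.
- *Right:* $\chi_F(G)=\hom(G,F)$ and $G*H=G+H$.

By (2) and (1) respectively, $\chi_F(G*H)=\chi_F(G)\chi_F(H)$ for every $F\in\mathcal G$.

**Theorem 3.** *Let $\approx$ be an equivalence relation on $\mathcal G$. There is a class $\mathcal F\subseteq\mathcal G$ such that*
$$G\approx H\iff \chi_F(G)=\chi_F(H)\ \text{ for all }F\in\mathcal F$$
*if and only if the following two conditions hold.*

- **(A)** *If $G\approx H$, then $K*G\approx K*H$.*
- **(B)** *Suppose that for every $\ell\ge1$ there are $k\ge1$ and finitely many pairs $P_j\approx Q_j$ such that, for all $F\in\mathcal G$ on at most $\ell$ vertices,*
$$k\bigl(\chi_F(G)-\chi_F(H)\bigr)=\sum_j\bigl(\chi_F(P_j)-\chi_F(Q_j)\bigr).\tag{7}$$
*Then $G\approx H$.*

*Proof.* Suppose that $\mathcal F$ exists. Condition (A) follows from multiplicativity. For (B), let $F\in\mathcal F$ and take $\ell\ge|V(F)|$. The right side of (7) vanishes, so $\chi_F(G)=\chi_F(H)$.

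Conversely, assume (A) and (B). Let $\mathcal F$ consist of all $F\in\mathcal G$ for which $\chi_F$ is constant on each $\approx$-class. Suppose that $\chi_F(G)=\chi_F(H)$ for all $F\in\mathcal F$. We must show that $G\approx H$.

Fix $\ell$, and let $F_1,\dots,F_m$ be the graphs in $\mathcal G\setminus\mathcal F$ on at most $\ell$ vertices. Choose $A_i\approx B_i$ so that the function $\delta_i(F)=\chi_F(A_i)-\chi_F(B_i)$ satisfies $d_i:=\delta_i(F_i)>0$. Put $k=d_1\cdots d_m$. As before,
$$\bigl(\chi_F(G)-\chi_F(H)\bigr)\prod_{i=1}^m\bigl(d_i-\delta_i(F)\bigr)=0$$
for every $F\in\mathcal G$ on at most $\ell$ vertices.

Expand the product over $i$. Every term other than $k(\chi_F(G)-\chi_F(H))$ contains a factor $\delta_i(F)$. In each such term, keep one of these factors and multiply out the rest. This writes $k(\chi_F(G)-\chi_F(H))$ as an integer combination of expressions
$$\chi_F(K)\,\delta_i(F)=\chi_F(K*A_i)-\chi_F(K*B_i),$$
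where the graphs $K$ and the coefficients do not depend on $F$. By (A), $K*A_i\approx K*B_i$. Repeating pairs, and reversing those with negative coefficients, gives (7). Condition (B) now yields $G\approx H$. ∎

Like (v), condition (B) is an approximation axiom. In the left setting, the invertible relation (6) allows $\chi_F$ in (7) to be replaced by $\operatorname{ind}(F,\cdot)$, so the axioms need not mention homomorphisms. In the right setting, (B) refers directly to the counts into small graphs.

## References

[1] A. Atserias, Ph. G. Kolaitis and W.-L. Wu. *On the expressive power of homomorphism counts.* LICS 2021. arXiv:2101.12733.

[2] M. Bressan, M. Lanzinger and M. Roth. *The complexity of pattern counting in directed graphs, parameterised by the outdegree.* STOC 2023. arXiv:2211.01905.

[3] R. Curticapean, H. Dell and D. Marx. *Homomorphisms are a good basis for counting small subgraphs.* STOC 2017.

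[4] J. van Dobben de Bruyn, J. Marquès, D. E. Roberson, T. Seppelt, G. L. Spitzer and P. Zeman. *Topological and geometric perspectives on homomorphism indistinguishability.* arXiv:2610.07927, October 2026.

[5] L. Lovász. *Operations with structures.* Acta Mathematica Academiae Scientiarum Hungaricae 18 (1967), 321–328.

[6] T. Seppelt. *Logical equivalences, homomorphism indistinguishability, and forbidden minors.* MFCS 2023. arXiv:2302.11290.
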